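\documentclass[pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Exact work statistics of a driven scale--invariant quantum gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the full work statistics of an interacting scale--invariant gas, such as the unitary Fermi gas, in an isotropic harmonic trap whose frequency varies arbitrarily in time. For every particle number and temperature, the characteristic function is the equilibrium partition function at an explicit complex temperature, up to normalization. We give the corresponding distribution and express its large deviations through the equation of state. A phase transition shows up in the tails even if the gas starts far from it. We also prove that Husimi's parameter $Q^*$ totally orders all protocols with given end points: the average of every convex function of $e^{-\beta W}$ grows with $Q^*$.
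\end{abstract}
\pacs{05.30.-d, 05.70.Ln, 05.40.-a}
\maketitle

\section{Introduction}

The work $W$ needed to drive a small system out of equilibrium differs from one realization to the next. Its distribution $P(W)$ contains equilibrium information, as shown by the Jarzynski equality \cite{jar97},
\be
\label{jar}
\la e^{-\beta W}\ra=e^{-\beta\Delta F}\ ,
\ee
where $\beta=1/kT$ and $\Delta F$ is the free energy difference. It also determines how well a process can be told from its time reverse \cite{cro99}. In an isolated quantum system, $W$ is the difference between two energy measurements \cite{tal07}. Finding $P(W)$ therefore requires all levels and all transition probabilities, and exact results for finite temperature and finite driving time are rare.

Deffner and Lutz \cite{def08} calculated the characteristic function of the work for one oscillator with variable frequency. They found that the protocol enters through a single number, the parameter $Q^*$ of Husimi \cite{hus53}. Their solution has since been extended to noninteracting identical particles \cite{gon14}, to general quadratic Hamiltonians \cite{fei19,nic26}, and to the Tonks--Girardeau gas \cite{ata20}. All these systems reduce to independent particles or modes. Less is known for gases with genuine scale--invariant interactions. Their mean energy was obtained in Ref.~\cite{jar16}. Beau and del Campo \cite{bea20} expressed the energy variance through model--dependent averages, which they evaluated for the single oscillator and for low--lying states of the Calogero and unitary gases. Energy fluctuations of the unitary gas have also been related to its breathing mode \cite{pen26}.

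In this paper we solve the problem for the whole class of scale--invariant gases, integrable or not, at any temperature. We derive the characteristic function, Eq.~(\ref{main}), and from it the rate function of the work in a macroscopic gas, Eq.~(\ref{rate}). We then prove that $Q^*$ orders entire work distributions, Eq.~(\ref{order}). To our knowledge, this last result is new even for the single oscillator.

\section{Work characteristic function}

The system consists of $N$ particles of mass $M$ in $d$ dimensions, with Hamiltonian
\be
\label{ham}
H=\sum_{i=1}^N\Big[\frac{\mathbf p_i^2}{2M}+\frac M2\omega^2(t)\mathbf x_i^2\Big]+V(\mathbf x_1,\dots,\mathbf x_N)\ .
\ee
The interaction $V$ is homogeneous of degree $-2$, or stands for a contact condition without a length scale. The function $\omega^2(t)$ is real and piecewise continuous, with $\omega(0)=\omega_0>0$ and $\omega(\tau)=\omega_1>0$. We write $\ve_{0,1}=\hbar\omega_{0,1}$ and $\rho=\omega_1/\omega_0$. The gas starts in the canonical state at inverse temperature $\beta$ and evolves unitarily.

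Scale invariance separates the hyperradius $R=(\sum_i\mathbf x_i^2)^{1/2}$ from all other variables \cite{pit97,wer06}. The Hamiltonian becomes a direct sum, over angular channels $j$, of the operators
\be
\label{rad}
H_j=-\frac{\hbar^2}{2M}\Big[\partial_R^2-\frac{(\nu_j-1)^2-\frac14}{R^2}\Big]+\frac M2\omega^2(t)R^2\ ,
\ee
whose eigenfunctions behave as $R^{\nu_j-1/2}$ at the origin. For a potential $V$, the numbers $(\nu_j-1)^2$ are the eigenvalues of $-\nabla^2+2MR^2V/\hbar^2+(Nd-2)^2/4$ on the unit sphere. The channels do not depend on $\omega$. Each one carries a ladder of levels $E_{j,n}^t=\hbar\omega(t)(\nu_j+2n)$, $n=0,1,\dots$. The partition function is thus $Z(\beta\hbar\omega)$, where
\be
\label{part}
Z(s)=\sum_j\frac{e^{-\nu_js}}{1-e^{-2s}}\ .
\ee

Our only assumption on the gas is that the decomposition (\ref{rad}) holds with $\nu_j>0$ and with $Z(s)$ finite for $s>0$. This excludes Efimov states. It covers the ideal gases, repulsive inverse--square potentials in any dimension, and the Tonks--Girardeau and Calogero gases \cite{cal71}. For the unitary Fermi gas, the decomposition is derived in Ref.~\cite{wer06}. The single oscillator has two channels, $\nu=\frac12$ and $\frac32$. For an interacting gas the $\nu_j$ are in general unknown, and we shall not need their values.

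The driving does not mix the channels, so that
\be
\label{pw}
P(W)=\sum_{j,m,n}\delta\big[W-E_{j,m}^\tau+E_{j,n}^0\big]\,P^{(\nu_j)}_{m,n}\,\frac{e^{-\beta E_{j,n}^0}}{Z_0}\ ,
\ee
with $Z_0=Z(\beta\ve_0)$ and with $P^{(\nu)}_{m,n}$ the probability of the transition $n\to m$ within a ladder. Let $X$ and $Y$ solve $\ddot X+\omega^2(t)X=0$ with $X(0)=\dot Y(0)=0$ and $\dot X(0)=Y(0)=1$. Husimi's parameter is
\be
\label{Q}
Q^*=\frac{\omega_0^2(\omega_1^2X^2+\dot X^2)+\omega_1^2Y^2+\dot Y^2}{2\omega_0\omega_1}\bigg|_{t=\tau}\ge1\ .
\ee
We set $Q^*=\cosh2r$ with $r\geq0$, and abbreviate $C=\cosh r$, $S=\sinh r$ and $c_n=\Gamma(\nu+n)/[n!\,\Gamma(\nu)]$. The transition probabilities of the singular oscillator (\ref{rad}) are known \cite{dod74,per86}. Appendix A rederives them in the form $P^{(\nu)}_{m,n}=T_{mn}^2$, where $T$ is a real, symmetric, orthogonal matrix generated by
\begin{gather}
\psi_m(z)\equiv\sum_nT_{mn}\sqrt{c_n}\,z^n=\sqrt{c_m}\,A(z)^{-\nu}\varphi(z)^m\ ,\label{psi}\\
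A(z)=C-Sz\ ,\qquad\varphi(z)=\frac{S-Cz}{C-Sz}\ .\nonumber
\end{gather}
The map $\varphi$ sends the closed unit disk onto itself, and $\varphi'=-A^{-2}$.

We need the joint generating function
\be
\cZ_\nu(a,b)=\sum_{m,n}e^{-a(\nu+2m)-b(\nu+2n)}P^{(\nu)}_{m,n}\ .
\ee
Take first $a,b>0$ and put $u=e^{-2a}$, $v=e^{-2b}$. Using Eq.~(\ref{psi}) twice, we have for $|z|\le1$
\begin{align}
\sum_mu^mT_{nm}\psi_m(z)&=A(z)^{-\nu}\psi_n\big(u\varphi(z)\big)\nonumber\\
&=\sqrt{c_n}\,h(z)f(z)^n\ ,
\end{align}
where $f(z)=\varphi(u\varphi(z))$ and $h(z)=[A(z)A(u\varphi(z))]^{-\nu}$. The coefficient of $z^n$ on the left is $\sqrt{c_n}\sum_mu^mP^{(\nu)}_{m,n}$. We extract it by integration over the unit circle and sum the geometric series in $n$,
\be
\label{res}
\sum_{m,n}u^mv^nP^{(\nu)}_{m,n}=\oint\frac{dz}{2\pi i}\frac{h(z)}{z-vf(z)}=\frac{h(z_*)}{1-vf'(z_*)}\ .
\ee
Since $|vf|<1$ on the circle, Rouch\'e's theorem gives exactly one fixed point $z_*$ of $vf$ in the disk. Being unique, it is real. The chain rule yields $f'(z_*)>0$ and $h(z_*)=[f'(z_*)/u]^{\nu/2}$. As Eq.~(\ref{res}) is positive, we may write $vf'(z_*)=e^{-2s}$ with $s>0$. Multiplication by $(uv)^{\nu/2}$ then gives
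\be
\label{char}
\cZ_\nu(a,b)=\frac{e^{-\nu s}}{1-e^{-2s}}\ .
\ee

To find $s$, note that $vf$ is the M\"obius map of the unimodular matrix
\be
\begin{pmatrix}e^{-b}&0\\0&e^{b}\end{pmatrix}\!
\begin{pmatrix}-C&S\\-S&C\end{pmatrix}\!
\begin{pmatrix}e^{-a}&0\\0&e^{a}\end{pmatrix}\!
\begin{pmatrix}-C&S\\-S&C\end{pmatrix}.
\ee
The derivative of such a map at a fixed point is the inverse square of an eigenvalue of the matrix. The trace, $2C^2\cosh(a+b)-2S^2\cosh(a-b)$, is positive and therefore equals $2\cosh s$. Hence
\be
\label{s}
\cosh s=\cosh a\cosh b+Q^*\sinh a\sinh b\ ,
\ee
or equivalently
\be
\label{s2}
\sinh^2\frac s2=C^2\sinh^2\frac{a+b}2-S^2\sinh^2\frac{a-b}2\ .
\ee

The essential point is that $s$ does not depend on $\nu$. Comparing Eq.~(\ref{char}) with Eq.~(\ref{part}), we can sum over all channels without knowing them,
\be
\label{joint}
\cZ(a,b)\equiv\sum_j\cZ_{\nu_j}(a,b)=Z\big(s(a,b)\big)\ .
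\ee
We show in Appendix B that, for real $a$ and $b$, the series $\cZ$ converges exactly in the region
\be
\label{dom}
\cD:\quad C\sinh\frac{a+b}2>S\sinh\frac{|a-b|}2\ .
\ee
We also show that Eq.~(\ref{joint}) holds for all complex $a,b$ whose real parts lie in $\cD$, with $\mathrm{Re}\,s\ge s(\mathrm{Re}\,a,\mathrm{Re}\,b)$. The choice $a=-i\mu\ve_1$, $b=(\beta+i\mu)\ve_0$ now yields the characteristic function,
\begin{widetext}
\be
\label{main}
G(\mu)=\la e^{i\mu W}\ra=\frac{Z\big(s(\mu)\big)}{Z(\beta\ve_0)}\ ,\qquad
\cosh s(\mu)=\cos(\mu\ve_1)\cosh[(\beta+i\mu)\ve_0]-iQ^*\sin(\mu\ve_1)\sinh[(\beta+i\mu)\ve_0]\ .
\ee
\end{widetext}
Here $s(\mu)$ is the continuous solution with $s(0)=\beta\ve_0$, and $\mathrm{Re}\,s(\mu)\ge\beta\ve_0$ for real $\mu$. Equation (\ref{main}) is our first main result. The interactions and the quantum statistics enter only through the equilibrium function $Z$, and the protocol only through $Q^*$. In group--theoretical terms, Eq.~(\ref{char}) is a discrete--series character of $SU(1,1)$ continued to complex group elements. Representation theory was applied to the work statistics of quadratic Hamiltonians in Ref.~\cite{fei19}.

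\subparagraph{Recovering known results}
At $\mu=i\beta$ we have $b=0$ and $s=\beta\ve_1$, which is the Jarzynski equality (\ref{jar}). For one oscillator, $Z(s)=[2(\cosh s-1)]^{-1/2}$, and Eq.~(\ref{main}) is the formula of Ref.~\cite{def08}. Because $s$ is also independent of $N$, the same result holds with grand partition functions at fixed fugacity. For free fermions in one dimension, this gives the infinite product of Ref.~\cite{ata20}, which is the closest precursor of Eq.~(\ref{main}).

An explicit interacting example is the Calogero gas, $V=(\hbar^2/M)\sum_{i<k}g(g-1)/(x_i-x_k)^2$. Its known spectrum \cite{cal71} leads to
\be
G(\mu)=e^{-\nu_0[s(\mu)-\beta\ve_0]}\prod_{l=1}^N\frac{1-e^{-l\beta\ve_0}}{1-e^{-ls(\mu)}}\ ,
\ee
with $\nu_0=N[1+g(N-1)]/2$. The mean and the variance for a general gas are given in Appendix C.

\section{Work probability distribution}

We now discuss $P(W)$ itself, first for a finite gas and then in the thermodynamic limit.

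\subparagraph{General case}
The $\nu_j$ are the exponents in the expansion of $(1-e^{-2s})Z(s)$. Equation (\ref{psi}) is the generating function of the Meixner polynomials \cite{koe10}, so that for $r>0$
\be
\label{meix}
P^{(\nu)}_{m,n}=\frac{c_mc_n}{C^{2\nu}}\Big(\frac SC\Big)^{2m+2n}{}_2F_1\Big(\!-m,-n;\nu;-\frac1{S^2}\Big)^2 .
\ee
Equations (\ref{pw}) and (\ref{meix}) invert Eq.~(\ref{main}) exactly. In the adiabatic case $Q^*=1$, one has $P^{(\nu)}_{m,n}=\delta_{m,n}$, and the work is $\rho-1$ times the initial energy.

The tails are universal. By Eq.~(\ref{dom}), the moment $\la e^{\lambda W}\ra$ is finite if and only if
\be
\sinh\frac{\beta\ve_0+\lambda(\ve_0-\ve_1)}2>\frac SC\sinh\frac{|\beta\ve_0+\lambda(\ve_0+\ve_1)|}2\ .
\ee
This condition involves neither $N$ nor the interaction.

\subparagraph{Cyclic case}
For $\ve_1=\ve_0=\ve$, the work takes the values $2\ve\ell$ with integer $\ell=m-n$. Let $p_\ell$ be their probabilities. Inserting $a=(\beta\ve-i\theta)/2$ and $b=(\beta\ve+i\theta)/2$ into Eq.~(\ref{joint}), we obtain
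\begin{gather}
\sum_\ell p_\ell\,e^{-\beta\ve\ell}e^{i\ell\theta}=\frac{Z(s_\theta)}{Z(\beta\ve)}\ ,\label{cyc}\\
\cosh s_\theta=C^2\cosh\beta\ve-S^2\cos\theta\ .\nonumber
\end{gather}
The argument $s_\theta\ge\beta\ve$ is now real. The distribution is thus a single integral of the partition function over physical temperatures,
\be
p_\ell=\frac{e^{\beta\ve\ell}}{\pi}\int_0^\pi d\theta\,\cos(\ell\theta)\,\frac{Z(s_\theta)}{Z(\beta\ve)}\ .
\ee
Conversely, for $Q^*>1$, Eq.~(\ref{cyc}) fixes the analytic function $Z$ on an interval, up to a constant factor. Given $\beta\ve$ and $Q^*$, the work distribution of one nonadiabatic cycle therefore determines all many--body levels and their relative degeneracies.

\subparagraph{Macroscopic case}
Let $N\to\infty$ and $\ve_0\to0$ at fixed $\beta$, $\rho$ and $Q^*$. In the usual thermodynamic limit of a trap, $\ve_0\propto N^{-1/d}$. We assume that
\be
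\label{Psi}
\Psi(\beta')=\lim_{N\to\infty}\frac1N\ln Z(\beta'\ve_0)
\ee
exists for all $\beta'>0$, is differentiable, and tends to $+\infty$ as $\beta'\to0$. This hypothesis concerns equilibrium only.

Take $a=-\lambda\ve_1$ and $b=(\beta+\lambda)\ve_0$, and define $\kappa_\pm=\rho e^{\pm2r}-1$. As $\ve_0\to0$, the condition (\ref{dom}) becomes $\beta-\kappa_\pm\lambda>0$. On this interval of $\lambda$, Eq.~(\ref{s2}) shows that $s/\ve_0$ tends to
\be
\beta_\lambda=\sqrt{(\beta-\kappa_+\lambda)(\beta-\kappa_-\lambda)}\ .
\ee
The functions in Eq.~(\ref{Psi}) are convex and hence converge locally uniformly. It follows that
\be
\label{Lam}
\Lambda(\lambda)\equiv\lim_{N\to\infty}\frac1N\ln\la e^{\lambda W}\ra=\Psi(\beta_\lambda)-\Psi(\beta)\ .
\ee
This expression is differentiable and diverges at any finite end of the interval. By convexity, so does its slope, and the limit is $+\infty$ at and beyond such an end. These properties, together with finiteness near $\lambda=0$, are the hypotheses of the G\"artner--Ellis theorem \cite{dem98}. The work per particle thus obeys a large deviation principle, $\mathrm{Prob}(W/N\approx w)\asymp e^{-NI(w)}$, with $I(w)=\sup_\lambda[\lambda w-\Lambda(\lambda)]$.

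The Legendre transform can be carried out. Let $\cE_\lambda=-\Psi'(\beta_\lambda)$ and $\mathcal S_\lambda=\beta_\lambda\cE_\lambda+\Psi(\beta_\lambda)$ be the equilibrium energy and entropy per particle at $\beta_\lambda$. Define $\eta$ by $\beta-\kappa_\pm\lambda=\beta_\lambda e^{\mp\eta}$. Then $w=\Lambda'(\lambda)=\cE_\lambda(\kappa_+e^\eta+\kappa_-e^{-\eta})/2$ and $\lambda w=\cE_\lambda(\beta\cosh\eta-\beta_\lambda)$. We arrive at the parametric form
\be
\label{rate}
\begin{split}
w&=\cE_\lambda\big[\rho\cosh(\eta+2r)-\cosh\eta\big]\ ,\\
I&=\beta\cE_\lambda\cosh\eta-\mathcal S_\lambda+\Psi(\beta)\ ,
\end{split}
\ee
valid for all $w$ in the range of $\Lambda'$. This is our second main result. It can be read as the cost of finding the cloud with internal temperature $1/k\beta_\lambda$ and with a breathing oscillation that multiplies its energy by $\cosh\eta$.

Rare values of the work thus probe temperatures other than $T$. For a cycle with $Q^*>1$, we have
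\be
\beta_\lambda^2=\beta^2-2(Q^*-1)\lambda(\beta+\lambda)\ .
\ee
Every positive value below $\beta\sqrt{(Q^*+1)/2}$ is attained twice by $\beta_\lambda$, with nonzero slope. Suppose that $\Psi$ is nonanalytic at a critical temperature $T_c$, where the energy per particle is $\cE_c$. If $Q^*>2(T/T_c)^2-1$, then $\Lambda$ inherits this singularity at two points. Since $w=\cE_\lambda(Q^*-1)(\beta+2\lambda)/\beta_\lambda$, they correspond to $w=\pm w_c$, where
\be
w_c=\cE_c\sqrt{(Q^*-1)\big[(Q^*+1)(T_c/T)^2-2\big]}\ .
\ee
If the specific heat is finite, the relation $I''=1/\Lambda''$ shows that $I$ is nonanalytic there too. In particular, a jump $\Delta c$ of the specific heat per particle makes $1/I''$ jump by $(w_c/\cE_c)^2kT_c^2\Delta c$ in magnitude. A cycle with $Q^*>7$, for example, reveals the superfluid transition of a gas prepared at $T=2T_c$. Singular work rate functions of a different origin are known for quenches from the ground state \cite{gam12}.

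\section{Discussion}

The parameter $Q^*$ is commonly called a measure of nonadiabaticity because the mean and the variance of the final quantum number grow with it \cite{hus53,def08}. It is also known that, in the absence of level crossings, adiabatic driving minimizes the mean work \cite{all05} and the variance of $e^{-\beta W}$ \cite{xia15}. A much stronger statement holds here.

\emph{Consider two protocols with the same $\omega_0$, $\omega_1$ and $\beta$, and with $Q_1^*<Q_2^*$. For every convex function $\Phi$ on $(0,\infty)$,}
\be
\label{order}
\la\Phi(e^{-\beta W})\ra_1\le\la\Phi(e^{-\beta W})\ra_2\ .
\ee
\emph{The inequality is strict unless $\Phi$ is affine or both sides are infinite.}

This is our third main result. It cannot be read off the individual transition probabilities, which are not monotonic in $Q^*$. For instance, $P^{(\nu)}_{1,1}$ vanishes at $\nu S^2=1$ and then revives. We shall instead show that the partial sums
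\be
\Sigma_{K,L}=\sum_{m\le K}\sum_{n\le L}P^{(\nu)}_{m,n}
\ee
decrease strictly with $r$, for all $K,L\ge0$ and $\nu>0$.

Let $\alpha_m=\sqrt{(m+1)(m+\nu)}$ for $m\ge0$, and $\alpha_{-1}=0$. The derivative with respect to $r$ exchanges $C-Sz$ and $S-Cz$. Equation (\ref{psi}) therefore gives
\be
\partial_rT_{mn}=\alpha_{m-1}T_{m-1,n}-\alpha_mT_{m+1,n}\ .
\ee
The sum over $m$ in $\partial_r\Sigma_{K,L}$ telescopes. Using the symmetry of $T$, we find
\be
\label{dS}
\partial_r\Sigma_{K,L}=-2\alpha_K\Pi_{K,K+1}\ ,\quad\Pi_{kl}=\sum_{n\le L}T_{nk}T_{nl}\ .
\ee
The matrix $\Pi$ projects on the span of the rows $0,\dots,L$ of $T$.

To determine the sign of $\Pi_{K,K+1}$ for $r>0$, we differentiate Eq.~(\ref{psi}) with respect to $z$ and obtain
\begin{multline}
\big[Q^*(2z\partial_z+\nu)-2SC\big((1+z^2)\partial_z+\nu z\big)\big]\psi_m\\=(\nu+2m)\psi_m\ .
\end{multline}
In the basis $\sqrt{c_n}z^n$, the operator on the left is the symmetric tridiagonal matrix $J$ with
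\be
J_{nn}=Q^*(\nu+2n)\ ,\qquad J_{n,n+1}=-2SC\alpha_n\ .
\ee
The rows of $T$ are thus a complete orthonormal set of eigenvectors of $J$, and $\Pi$ projects on the $L+1$ lowest ones. The rows decay exponentially because $\psi_m$ is analytic for $|z|<C/S$, so that the traces below converge.

Let $\Theta$ be the diagonal matrix with entries $+1$ for $n\le K$ and $-1$ for $n>K$, and let $\Pi'=\Theta\Pi\Theta$. The sign flip affects a single bond of $J$, whence
\be
\label{flip}
\mathrm{tr}\,J\Pi'-\mathrm{tr}\,J\Pi=8SC\alpha_K\,\Pi_{K,K+1}\ .
\ee
On the other hand, $\mathrm{tr}\,J\Pi'=\sum_m(\nu+2m)\pi_m$, where $\pi_m\in[0,1]$ is the expectation of $\Pi'$ in the $m$th eigenvector and $\sum_m\pi_m=L+1$. This sum is smallest when $\pi_0=\dots=\pi_L=1$, that is, when $\Pi'=\Pi$ (Ky Fan's principle \cite{fan49}). Hence Eq.~(\ref{flip}) is positive unless $\Pi$ commutes with $\Theta$.

If they did commute, the range of $\Pi$ would contain the row $(T_{0n})$ cut off after $n=K$, whose last entry $T_{0K}$ is nonzero. Each application of $J$ moves the last nonzero entry one step further. The finite--dimensional, $J$--invariant range of $\Pi$ would then contain infinitely many independent vectors, which is impossible. We conclude that $\Pi_{K,K+1}>0$, and so $\partial_r\Sigma_{K,L}<0$ for $r>0$.

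Now put $y=e^{-\beta W}$ and fix $y_0>0$. We write the minimum of two positive numbers as the length of the interval lying below both. Equation (\ref{pw}) gives
\begin{align}
Z_0\la\min(y,y_0)\ra&=\sum_{j,m,n}P^{(\nu_j)}_{m,n}\min\big(e^{-\beta E^\tau_{j,m}},y_0e^{-\beta E^0_{j,n}}\big)\nonumber\\
&=\sum_j\int_0^\infty dx\,\Sigma^{(\nu_j)}_{K_j(x),L_j(x)}\ .\label{min}
\end{align}
Here $K_j(x)$ is the largest $m$ with $e^{-\beta E^\tau_{j,m}}>x$, and $L_j(x)$ is the largest $n$ with $y_0e^{-\beta E^0_{j,n}}>x$. The integrand is zero if either does not exist. Neither index depends on $Q^*$, so that Eq.~(\ref{min}) decreases strictly with $Q^*$.

By the Jarzynski equality, $\la y\ra$ does not depend on $Q^*$. The averages of $(y-y_0)_+=y-\min(y,y_0)$ and of $(y_0-y)_+=y_0-\min(y,y_0)$ therefore increase strictly. Finally, with $\Phi'$ the right derivative, every convex function can be written as
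\begin{multline}
\Phi(y)=\Phi(1)+\Phi'(1)(y-1)+\int_{(0,1]}(y_0-y)_+\,d\Phi'(y_0)\\+\int_{(1,\infty)}(y-y_0)_+\,d\Phi'(y_0)\ ,
\end{multline}
where the measure $d\Phi'$ is positive and vanishes only for affine $\Phi$. Averaging this identity proves Eq.~(\ref{order}).

Any two protocols with the same end points are thus comparable, and the one with the smaller $Q^*$ is better by every convex criterion at once. These criteria include the variance of the Jarzynski estimator and the average of any increasing convex function of $W$, such as the mean excess $\la(W-w)_+\ra$ over an arbitrary threshold.

By the Crooks relation \cite{cro99}, $ye^{\beta\Delta F}$ is the likelihood ratio between the reversed and the forward process. Equation (\ref{order}) is hence an ordering of statistical experiments in the sense of Blackwell \cite{bla53}. For equal priors, the least probability of error in guessing the direction of time from one work value is $\frac12\la\min(1,ye^{\beta\Delta F})\ra$, and it decreases strictly with $Q^*$.

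The monotonicity of $\Sigma_{K,L}$ also applies beyond thermal states. Let the initial state be diagonal, with populations $q_{j,n}$ that do not increase with $n$. The probability of a final energy at most $E$ is $\sum_{j,L}(q_{j,L}-q_{j,L+1})\Sigma^{(\nu_j)}_{K_j,L}$, where $K_j$ is the highest final level of channel $j$ not exceeding $E$. The final energy thus increases stochastically with $Q^*$.

\section{Summary}

For scale--invariant gases in isotropic traps, we have reduced the work statistics of an arbitrary frequency protocol to equilibrium thermodynamics. The characteristic function follows from the partition function, and the rate function from the equation of state. For strongly correlated systems such as the unitary gas, these equilibrium functions remain an input, and the existence of the limit (\ref{Psi}) has been assumed rather than proved. We have also shown that $Q^*$ orders all protocols in the convex order of $e^{-\beta W}$. Anisotropic traps and interactions with a finite length scale lie outside the present method.

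\section*{Appendix A}

Here we derive Eq.~(\ref{psi}), in units $\hbar=M=1$. The normalized eigenfunctions of Eq.~(\ref{rad}) at frequency $\omega$ are
\be
\chi_n^\omega(R)=\sqrt{\frac{2\omega^\nu}{c_n\Gamma(\nu)}}\,R^{\nu-\frac12}e^{-\omega R^2/2}L_n^{\nu-1}(\omega R^2)\ .
\ee
The generating function of the Laguerre polynomials \cite{koe10} gives
\be
\label{lag}
\sum_n\sqrt{c_n}z^n\chi_n^\omega=\sqrt{\frac{2\omega^\nu}{\Gamma(\nu)}}\frac{R^{\nu-\frac12}}{(1-z)^\nu}\exp\Big[-\frac{\omega R^2}2\,\frac{1+z}{1-z}\Big].
\ee
The function $B=(Y^2+\omega_0^2X^2)^{1/2}$ obeys $\ddot B+\omega^2B=\omega_0^2/B^3$, with $B(0)=1$ and $\dot B(0)=0$. The standard scaling solution \cite{dod74,wer06}, which can be checked by substitution, states that $\chi_n^{\omega_0}$ evolves into
\be
\label{scal}
e^{-i(\nu+2n)\int_0^t\Omega\,dt'}e^{i\gamma R^2/2}\chi_n^\Omega(R)\ ,
\ee
with $\Omega=\omega_0/B^2$ and $\gamma=\dot B/B$.

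The transition amplitudes are therefore, up to phases, the elements of the unitary matrix $U_{mn}=\int_0^\infty dR\,\chi_m^{\omega_1}e^{i\gamma R^2/2}\chi_n^\Omega$, taken at $t=\tau$. With Eq.~(\ref{lag}), the $R$ integral reduces to a Gamma function,
\begin{multline}
\label{U}
\sum_{m,n}\sqrt{c_mc_n}\,U_{mn}z_1^mz_0^n\\=\big[\zeta_++\zeta_-z_1-\bar\zeta_-z_0-\bar\zeta_+z_0z_1\big]^{-\nu}\ ,
\end{multline}
where $\zeta_\pm=(\omega_1\pm\Omega\mp i\gamma)/(2\sqrt{\omega_1\Omega})$. One has $|\zeta_+|^2-|\zeta_-|^2=1$ and
\be
|\zeta_+|^2+|\zeta_-|^2=\frac{\omega_1^2B^2+\dot B^2+\omega_0^2/B^2}{2\omega_0\omega_1}=Q^*\ .
\ee
The last step uses $\dot B^2+\omega_0^2/B^2=\dot Y^2+\omega_0^2\dot X^2$, which follows from the Wronskian $Y\dot X-X\dot Y=1$.

We can thus write $\zeta_+=Ce^{i\theta_+}$ and $\zeta_-=Se^{i\theta_-}$. In the variables $z'=-e^{i(\theta_--\theta_+)}z_1$ and $z=e^{-i(\theta_-+\theta_+)}z_0$, Eq.~(\ref{U}) equals a constant phase times
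\be
\label{sym}
\big[C-S(z+z')+Czz'\big]^{-\nu}=A(z)^{-\nu}\big[1-z'\varphi(z)\big]^{-\nu}.
\ee
Define $T$ by writing Eq.~(\ref{sym}) as $\sum_{m,n}\sqrt{c_mc_n}\,T_{mn}z'^mz^n$. This matrix is real and symmetric. It differs from $U$ only by phases of the rows and columns, so it is orthogonal and $T_{mn}^2=P^{(\nu)}_{m,n}$. Expanding Eq.~(\ref{sym}) in $z'$ gives Eq.~(\ref{psi}).

\section*{Appendix B}

We extend Eq.~(\ref{joint}) beyond $a,b>0$. The function $x\mapsto\mathrm{arsinh}[(S/C)\sinh|x|]$ is convex because $S<C$. The region $\cD$ is therefore convex. It contains all points with $a,b\ge0$ except the origin. By Eq.~(\ref{s2}), $s$ is positive and real analytic in $\cD$, and tends to zero at its boundary.

Along a segment that joins a point with $a,b>0$ to any point of $\cD$, the series $\cZ$ is the Laplace transform of a positive measure. Such a transform is singular at a finite end of its real interval of convergence (Landau's theorem \cite{wid41}). Since $Z(s)$ is analytic along the whole segment, $\cZ$ converges there and equals $Z(s)$. The same argument applies to each $\cZ_\nu$.

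At the boundary of $\cD$, $Z(s)$ diverges. If the convex function $\cZ$ were finite at a point not in $\cD$, it would be bounded on a segment that reaches this boundary from inside. Hence $\cZ=\infty$ at all real points not in $\cD$.

For complex $a,b$ with real parts in $\cD$, all the series converge absolutely and are holomorphic. Identities that hold at real points therefore persist. Let $\mathcal C(a,b)$ denote the right--hand side of Eq.~(\ref{s}). From Eq.~(\ref{char}) we get $4\cZ_1^2(\mathcal C^2-1)=1$, so $\cZ_1$ has no zeros. The holomorphic ratio $\xi=\cZ_2/\cZ_1$ equals $e^{-s}$ at real points. It obeys $\xi^2-2\mathcal C\xi+1=0$ and has no zeros either.

The domain being convex, $s=-\ln\xi$ is a holomorphic solution of Eq.~(\ref{s}), and $\cZ_\nu=e^{-(\nu-1)s}\cZ_1$ for all $\nu>0$. Letting $\nu\to\infty$ in the bound $|\cZ_\nu(a,b)|\le\cZ_\nu(\mathrm{Re}\,a,\mathrm{Re}\,b)$, we find $\mathrm{Re}\,s\ge s(\mathrm{Re}\,a,\mathrm{Re}\,b)>0$. Equations (\ref{char}) and (\ref{joint}) thus hold throughout the domain.

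\section*{Appendix C}

The cumulants of the work are the derivatives of $\ln Z(s)$ at $\lambda=0$, with $a=-\lambda\ve_1$ and $b=(\beta+\lambda)\ve_0$. Each is thus a linear combination of equilibrium energy cumulants. Differentiating Eq.~(\ref{s}) at $\lambda=0$ gives
\be
s'=\ve_0-Q^*\ve_1\ ,\quad s''=-({Q^*}^2-1)\ve_1^2\coth\beta\ve_0\ .
\ee
Let $\bar E$ and $\sigma_E^2$ be the mean and the variance of the initial energy. Then $\la W\ra=(\rho Q^*-1)\bar E$, in agreement with Ref.~\cite{jar16}, and
\be
\sigma_W^2=(\rho Q^*-1)^2\sigma_E^2+\rho^2({Q^*}^2-1)\,\ve_0\bar E\coth\beta\ve_0\ .
\ee
Keeping $b=\beta\ve_0$ fixed instead gives the variance of the final energy,
\be
\sigma_{E^\tau}^2=\rho^2\big[{Q^*}^2\sigma_E^2+({Q^*}^2-1)\,\ve_0\bar E\coth\beta\ve_0\big]\ .
\ee
For thermal states, this removes the model--dependent averages of Ref.~\cite{bea20}. It reproduces the formulas found there for one thermal oscillator and for the ground states of the Calogero and unitary gases.

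\begin{thebibliography}{99}
\bibitem{jar97} C. Jarzynski, Phys. Rev. Lett. {\bf 78}, 2690 (1997).
\bibitem{cro99} G. E. Crooks, Phys. Rev. E {\bf 60}, 2721 (1999); H. Tasaki, arXiv:cond-mat/0009244.
\bibitem{tal07} P. Talkner, E. Lutz, and P. H\"anggi, Phys. Rev. E {\bf 75}, 050102(R) (2007).
\bibitem{def08} S. Deffner and E. Lutz, Phys. Rev. E {\bf 77}, 021128 (2008); see also S. Deffner, O. Abah, and E. Lutz, Chem. Phys. {\bf 375}, 200 (2010).
\bibitem{hus53} K. Husimi, Prog. Theor. Phys. {\bf 9}, 381 (1953).
\bibitem{gon14} Z. Gong, S. Deffner, and H. T. Quan, Phys. Rev. E {\bf 90}, 062121 (2014).
\bibitem{fei19} Z. Fei and H. T. Quan, Phys. Rev. Research {\bf 1}, 033175 (2019).
\bibitem{nic26} F. Nicacio and R. N. P. Maia, arXiv:2609.16435.
\bibitem{ata20} Y. Y. Atas, A. Safavi-Naini, and K. V. Kheruntsyan, Phys. Rev. A {\bf 102}, 043312 (2020).
\bibitem{jar16} J. Jaramillo, M. Beau, and A. del Campo, New J. Phys. {\bf 18}, 075019 (2016).
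\bibitem{bea20} M. Beau and A. del Campo, Entropy {\bf 22}, 515 (2020).
\bibitem{pen26} S.-G. Peng, J. Min, and K. Jiang, arXiv:2604.06594.
\bibitem{pit97} L. P. Pitaevskii and A. Rosch, Phys. Rev. A {\bf 55}, R853 (1997).
\bibitem{wer06} F. Werner and Y. Castin, Phys. Rev. A {\bf 74}, 053604 (2006).
\bibitem{cal71} F. Calogero, J. Math. Phys. {\bf 12}, 419 (1971); B. Sutherland, {\it ibid.} {\bf 12}, 246 (1971).
\bibitem{dod74} V. V. Dodonov, I. A. Malkin, and V. I. Man'ko, Physica {\bf 72}, 597 (1974).
\bibitem{per86} A. Perelomov, {\it Generalized Coherent States and Their Applications} (Springer, Berlin, 1986).
\bibitem{koe10} R. Koekoek, P. A. Lesky, and R. F. Swarttouw, {\it Hypergeometric Orthogonal Polynomials and Their $q$-Analogues} (Springer, Berlin, 2010), Secs. 9.10 and 9.12.
\bibitem{dem98} A. Dembo and O. Zeitouni, {\it Large Deviations Techniques and Applications}, 2nd ed. (Springer, New York, 1998), Theorem 2.3.6.
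\bibitem{gam12} A. Gambassi and A. Silva, Phys. Rev. Lett. {\bf 109}, 250602 (2012).
\bibitem{all05} A. E. Allahverdyan and Th. M. Nieuwenhuizen, Phys. Rev. E {\bf 71}, 046107 (2005).
\bibitem{xia15} G. Xiao and J. Gong, Phys. Rev. E {\bf 92}, 022130 (2015).
\bibitem{fan49} K. Fan, Proc. Natl. Acad. Sci. USA {\bf 35}, 652 (1949).
\bibitem{bla53} D. Blackwell, Ann. Math. Statist. {\bf 24}, 265 (1953).
\bibitem{wid41} D. V. Widder, {\it The Laplace Transform} (Princeton University Press, Princeton, 1941), Chap. II, Theorem 5b.
\end{thebibliography}

\end{document}
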